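\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\RC}{\mathrm{C}}
\newcommand{\ST}{\mathsf{T}}
\newcommand{\rprod}{\mathop{\overrightarrow{\prod}}}
\newcommand{\lprod}{\mathop{\overleftarrow{\prod}}}
\allowdisplaybreaks

\title[Theta series and unitriangular R-matrices]{Product formulas for Theta series and unitriangular R-matrices of quantum affine algebras}
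\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang expressed the unitriangular R-matrices of an untwisted quantum affine algebra, with one tensor factor evaluated at a finite-dimensional representation, as conjugates of Theta series. We compute the Theta series at every Dynkin node whose coefficient in the highest root is at most two, hence all Theta series of classical types. We deduce, in all types, a conjugation formula which needs no representation and whose factors are explicit. It is an ordered product with free parameters, which can be chosen so that the product terminates on a given finite-dimensional representation.

We also prove Zhang's conjecture that the quotient algebras occurring in his formula are finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Glie$ be a complex simple Lie algebra of rank $r$, and let $q\in\BC^{\times}$ not be a root of unity. The universal R-matrix of the untwisted quantum affine algebra $U_q(\hat{\Glie})$ has a Gauss decomposition, whose outer factors $\BR^{\pm}(z)$ are the unitriangular R-matrices. By Khoroshkin--Tolstoy \cite{TK} and Damiani \cite{Da1}, each of them is an infinite ordered product of $q$-exponentials. In general the product stays infinite when one tensor factor is evaluated at a finite-dimensional representation.

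Zhang \cite{Z2} found another expression for these evaluations. Let $U^{\pm}$ be the subalgebra generated by the coefficients of the currents $x_i^{\pm}(u)$. Given polynomials $\Bp=(\Bp_i(u))_{1\leq i\leq r}$ of constant term 1, let $\pi_{\Bp}^{\pm}: U^{\pm}\to\BA_{\Bp}^{\pm}$ be the quotient by the relations $\Bp_i(u)x_i^{\pm}(u)=0$. On a finite-dimensional $U_q(\hat{\Glie})$-module, $U^{\pm}$ acts through such a quotient. The main result of \cite{Z2}, Theorem 3.3 there, consists of the conjugation formula
$$ (\Id\otimes\pi_{\Bp}^+)(\BR^-(z)) = (T_{\Bp}^+(z)\otimes 1)^{-1}\times(\tau_z\otimes\pi_{\Bp}^+)(\Theta_{\Bp}^+(1))\times(T_{\Bp}^+(z)\otimes 1) $$
and three companions. Here $T_{\Bp}^+(z)$ is a T-series of Frenkel--Hernandez \cite{FH}, and the Theta series $\Theta_{\Bp}^+(z)$ measures its failure to be grouplike.

This formula describes the R-matrix only after passing to a quotient, and it leaves the Theta series to be computed. Theta series can be extracted from monodromy matrices of prefundamental modules \cite[\S 9]{Z1}, and their polynomiality holds in great generality \cite{Ne}. To our knowledge, closed formulas exist only for $\mathfrak{sl}_2$ \cite{Z1} and $\mathfrak{sl}_3$ \cite{Mi}. Finding such formulas is posed as a problem in \cite[\S 1]{Z2}.

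\medskip

Our main result, Theorem \ref{thm: main}, removes both limitations in all types. We state it here for $\BR^+(z)$ and for $\Glie$ not of type $E_8,F_4,G_2$. Let $\Phi_s$ be the set of positive roots whose support has smallest element $s$. The nodes can be numbered so that $\alpha_s$ has coefficient 1 in each root of $\Phi_s$. Let $\sigma_s$ be the shift $x_{s,m}^{\pm}\mapsto x_{s,m+1}^{\pm}$. Then, for {\it arbitrary} complex numbers $a_{s,l}$,
\begin{equation} \label{equ: intro}
\BR^+(z)=\rprod_{s=1}^r\ \rprod_{k\geq 1}\ \rprod_{\beta\in\Phi_s}\exp_{q_{\beta}}\Bigl(c_{\beta}\,\frac{(z\sigma_s^{-1})^{k-1}}{\prod_{l\leq k}(1-a_{s,l}z\sigma_s^{-1})}F_{\beta}\otimes\prod_{l<k}(\sigma_s-a_{s,l})E_{\beta}\Bigr).
\end{equation}
Here $c_{\beta}=q_{\beta}^{-1}-q_{\beta}$, and $E_{\beta},F_{\beta}$ are root vectors of the finite type quantum group $U_q(\Glie)$. In types $E_8,F_4,G_2$, the factors with $s=1$ are replaced by those of Example \ref{ex: adjoint}.

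One may view \eqref{equ: intro} as a noncommutative Newton series: its components of simple root weight are the expansion
$$ \frac{1}{x-y}=\sum_{k\geq 1}\frac{(y-a_1)\cdots(y-a_{k-1})}{(x-a_1)\cdots(x-a_k)}. $$
When all $a_{s,l}$ vanish, \eqref{equ: intro} is a product of Khoroshkin--Tolstoy type, for a convex order of the kind studied by Ito \cite{It}. When the first $a_{s,l}$ are the inverse roots of $\Bp_s(u)$, only $\sum_s|\Phi_s|\deg\Bp_s$ factors survive under $\Id\otimes\pi_{\Bp}^+$. We obtain such explicit finite products for all four series in Zhang's theorem.

The proof rests on a computation of Theta series (Theorem \ref{thm: Theta}). If $\alpha_i$ has coefficient 1 in the highest root, then $\Theta_i^{\pm}(z)$ is a finite product of $q$-exponentials. In type A this gives the extension expected by Milot \cite{Mi}. If the coefficient is 2, there is one more factor $\Gamma_i(z)$. It is the product of the $q$-exponentials attached to the inverse roots of an explicit polynomial with commuting coefficients. These two cases determine all Theta series in types A, B, C and D.

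Finally, we prove that the algebras $\BA_{\Bp}^{\pm}$ are finite-dimensional (Theorem \ref{thm: finite}), as conjectured in \cite[Remark 3.2]{Z2}. We deduce the inversion relation between $\BR^-(z)$ and $\BR^+(z^{-1})$ expected in \cite[Remark 3.8(3)]{Z2} for shifted quantum affine algebras.

\medskip

Some questions remain. At the thirteen nodes of exceptional diagrams with coefficient at least 3, we obtain the Theta series only as a projection of a finite product. These nodes are not needed for Theorem \ref{thm: main}. We do not know whether $\Gamma_i(z)$ is always a finite product of $q$-exponentials without adjoining roots. Yangians are not treated here.

Section \ref{sec: qaf} fixes notation and recalls known facts. Theta series are computed in Section \ref{sec: Theta}, the conjugation formulas are proved in Section \ref{sec: conjugation}, and Section \ref{sec: quotient} deals with the algebras $\BA_{\Bp}^{\pm}$.

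\section{Generalities on quantum affine algebras} \label{sec: qaf}

Our conventions are those of \cite[\S 2]{Z2}. Let $I=\{1,\dots,r\}$, let $\Phi\subset\BQ_+$ be the set of positive roots in the positive root cone, and let $\theta$ be the highest root. Write $n_i(\beta)$ for the coefficient of $\alpha_i$ in $\beta$, and $\varpi_i,\varpi_i^{\vee}$ for the fundamental weights and coweights. For $\beta\in\Phi$ set $q_{\beta}=q^{(\beta,\beta)/2}$ and $c_{\beta}=q_{\beta}^{-1}-q_{\beta}$, and let $q_i=q_{\alpha_i}$. With $(m)_q=\frac{q^{2m}-1}{q^2-1}$, the series $\exp_q(x)=\sum_m x^m/((1)_q\cdots(m)_q)$ satisfies
\begin{equation} \label{equ: exp}
\exp_q(x)^{-1}=\exp_{q^{-1}}(-x),\qquad \exp_q(q^2x)=(1+(q^2-1)x)\exp_q(x).
\end{equation}

\subsection{The quantum affine algebra}
Let $U=U_q(\hat{\Glie})$, with zero central charge and no derivation. It has generators $E_j,F_j,K_j^{\pm1}$ for $0\leq j\leq r$, with
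$$ \Delta(E_j)=E_j\otimes1+K_j\otimes E_j,\qquad \Delta(F_j)=1\otimes F_j+F_j\otimes K_j^{-1}. $$
Its Drinfeld generators are the coefficients of the series
$$ x_i^{\pm}(u)=\sum_{m\in\BZ}x_{i,m}^{\pm}u^m,\qquad \phi_i^{\pm}(u)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{\pm s>0}h_{i,s}u^s\Bigr). $$
The algebra $U$ is graded by weight and by degree, with $\wt(x_{i,m}^{\pm})=\pm\alpha_i$ and $\deg(x_{i,m}^{\pm})=m$. Put $\tau_z(x)=z^{\deg x}x$. Let $U^{\pm}$ be generated by the $x_{i,m}^{\pm}$, and let $\sigma_i$ be its automorphism $x_{j,m}^{\pm}\mapsto x_{j,m+\delta_{ij}}^{\pm}$.

Let $B$ be the Hopf subalgebra generated by the $E_j$ and $K_j^{\pm1}$ for $0\leq j\leq r$. The $h_{i,s}$ with $s>0$ are polynomials in the $E_j$. Define $\BZ$-gradings $\nu_0,\dots,\nu_r$ of $U$ by $\nu_j(E_k)=\delta_{jk}=-\nu_j(F_k)$ and $\nu_j(K_k)=0$. Thus
$$ \nu_0(x)=\deg x,\qquad \nu_i(x)=n_i(\theta)\deg x+n_i(\wt\,x)\quad\textrm{for $i\in I$}. $$
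These gradings are non-negative on $B$, so the projection $\epsilon_j$ of $B$ onto its part with $\nu_j=0$ is an algebra homomorphism. The triangular decomposition gives
$$ U=B\oplus\textstyle\sum_j F_jU=B\oplus\sum_j UF_j. $$
A homogeneous element on which some $\nu_j$ is negative lies in both complements of $B$. Let $\pr:U\to B$ be the projection along the first one. Let $\mathfrak{r}$ be the right ideal generated by the elements of negative degree, and $\mathfrak{l}_i$ the left ideal generated by the elements with $\nu_i<0$. Then:
\begin{itemize}
\item[(R)] $\pr(\mathfrak{r})=0$, and $x\mathfrak{r}\subset\mathfrak{r}$ whenever $\deg x=0$;
\item[(L)] $\mathfrak{l}_i\cap B=0$, and $\mathfrak{l}_ix\subset\mathfrak{l}_i$ whenever $\nu_i(x)=0$.
\end{itemize}

\subsection{Gauss decomposition and partial R-matrices}
A {\it term} of weight $\beta\in\BQ_+$ and bidegree $(d,e)$ is an element of $U^-_{-\beta}\otimes U^+_{\beta}$ whose tensor factors have degrees $d$ and $e$. It is non-constant if $\beta\neq0$. Let $\CU_{\pm}$ be the algebra of formal sums of terms, one for each $(\beta,d,e)$, such that in each weight $d+e$ is bounded and $\pm e$ is bounded below. Every term of a product in $\CU_{\pm}$ is a finite sum. The elements of $\CU=\CU_+\cap\CU_-$ have finitely many terms in each weight. For $J\subset I$, let $X_J$ be the sum of the terms of $X$ whose weight is supported on $J$. The map $X\mapsto X_J$ is an algebra homomorphism.

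The universal R-matrix $R$ satisfies $(\Delta\otimes\Id)(R)=R_{13}R_{23}$ and
\begin{gather}
(\tau_z\otimes\Id)(R)=\BR^+_{21}(z)\times R^0(z)q^{-t_{\infty}}\times\BR^-(z), \label{equ: Gauss}\\
R^0(z)=\exp\Bigl((q^{-1}-q)\sum_{s>0}\sum_{j,k\in I}\frac{s\widetilde{B}_{jk}(q^s)}{[s]_q}z^s\,h_{j,s}\otimes h_{k,-s}\Bigr); \label{equ: R0}
\end{gather}
see \cite{Da1,FH} and \cite[\S 2.2]{Z2}. Here $\widetilde{B}(q)$ is the inverse of the matrix $([(\alpha_j,\alpha_k)]_q)$, and $t_{\infty}$ is the canonical element of the Cartan subalgebra. We have
$$ \BR^{\pm}(z)=(\tau_{z^{\mp1}}\otimes\Id)(\BR^{\pm})=(\Id\otimes\tau_{z^{\pm1}})(\BR^{\pm}) $$
for elements $\BR^{\pm}\in\CU_{\pm}$ of constant term 1, all of whose terms have $d+e=0$. The terms of $\BR^+$ have $e\geq0$ and second tensor factors in $B$. The non-constant terms of $\BR^-$ have $e<0$ and first tensor factors in $B$. By \cite{KT,EKP}, as recalled in \cite[Proposition 2.2]{Z2}, both $X=\BR^+$ and $X=(\BR^-)^{-1}$ satisfy
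\begin{equation} \label{equ: intertwine}
\Delta(h_{i,s})\,X=X\,(h_{i,s}\otimes1+1\otimes h_{i,s}).
\end{equation}

Let $\ST_w$ denote the braid group operators of \cite{Be1}. Take a dominant coweight $\lambda$ and a reduced expression $\lambda=\eta s_{j_{\ell}}\cdots s_{j_1}$ in the extended affine Weyl group, with $\eta$ of length zero. The roots $\gamma_k=s_{j_1}\cdots s_{j_{k-1}}(\alpha_{j_k})$ are the $\beta+m\delta$ with $\beta\in\Phi$ and $0\leq m<\langle\lambda,\beta\rangle$. Set $E_{\gamma_k}=\ST_{j_1}^{-1}\cdots\ST_{j_{k-1}}^{-1}(E_{j_k})$, and define $F_{\gamma_k}$ likewise. Then $E_{\beta+m\delta}$ has weight $\beta$ and degree $m$, and $F_{\beta+m\delta}$ has the opposite weight and degree. The {\it partial R-matrix} is the finite product, in the order $\gamma_1,\dots,\gamma_{\ell}$,
$$ R_{\lambda}=\rprod_{\beta+m\delta}\exp_{q_{\beta}}(c_{\beta}F_{\beta+m\delta}\otimes E_{\beta+m\delta}). $$
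Write $R_i=R_{\varpi_i^{\vee}}$ and $t_i=\sigma_i^{-1}\otimes\sigma_i$.

\begin{prop}[\cite{Be1,Da1,Da2}] \label{prop: partial}
The element $R_{\lambda}$ lies in $\CU$ and does not depend on the reduced expression. Both tensor factors of $(\sigma_i\otimes\Id)(R_i)$ lie in $B$, and
\begin{equation} \label{equ: translation}
\BR^+=R_i\times t_i(\BR^+),\qquad \BR^-=t_i^{-1}(\BR^-)\times t_i^{-1}(R_i).
\end{equation}
\end{prop}
\begin{proof}
Independence is \cite[Lemma 5.2]{Be1}. The algebras generated by the $E_{\gamma_k}$ and by the $F_{\gamma_k}$ are also independent of the reduced expression \cite[\S 40.2]{Lu}. They increase with $\lambda$, so they lie in $U^+$ and $U^-$ by \cite[Proposition 9.3]{Da2}. By \cite[Definition 4.6]{Be1}, the operator $\ST_{\varpi_i^{\vee}}$ acts on $U^{\pm}_{\pm\beta}$ as $\sigma_i^{\mp1}$, up to a sign depending only on $i$ and $\beta$. We have $E_{\gamma_k}\in B$, and $\ST_{\lambda}(F_{\gamma_k})=-\ST_{\eta}\ST_{j_{\ell}}\cdots\ST_{j_{k+1}}(K_{j_k}^{-1}E_{j_k})\in B$. This proves the second assertion.

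Put $t_{\lambda}=\prod_it_i^{\langle\lambda,\alpha_i\rangle}$, which is the action of $\ST_{\lambda}^{-1}\otimes\ST_{\lambda}^{-1}$ on $\CU$. Concatenation of reduced expressions gives
$$ R_i\,t_i(R_{\lambda})=R_{\lambda+\varpi_i^{\vee}}=R_{\lambda}\,t_{\lambda}(R_i). $$
Let $\lambda$ run over the multiples of a regular dominant coweight. The ordered products of \cite{Da1} read $\BR^+=\lim R_{\lambda}$ and $\BR^-=\lim t_{\lambda}^{-1}(R_{\lambda})$, while $t_{\lambda}^{\pm1}(R_i)$ tends to 1 in $\CU_{\pm}$. Taking the limit of the displayed identity, and of its image by $t_i^{-1}t_{\lambda}^{-1}$, gives \eqref{equ: translation}.
\end{proof}

Factor $\varpi_i^{\vee}$ as a minimal coset representative times an element of the finite Weyl group. This gives a reduced expression in which the roots with $m=0$ come first, and we fix one for each $i$. Accordingly
$$ R_i=R_i'\times R_i'',\qquad R_i'=\rprod_{\beta\in\Phi,\ n_i(\beta)>0}\exp_{q_{\beta}}(c_{\beta}F_{\beta}\otimes E_{\beta}), $$
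where $E_{\beta},F_{\beta}\in U_q(\Glie)$, and $R_i''$ is the product over the $\beta+m\delta$ with $0<m<n_i(\beta)$. Set
$$ \widehat{R}_i'=(\sigma_i\otimes\Id)(R_i'),\qquad \widehat{R}_i''=(\sigma_i\otimes\Id)(R_i''). $$
By the proof above, the tensor factors of these two elements lie in $B$.

\subsection{T-series and Theta series}
For $i\in I$, these series are defined by \cite{FH,Z1}
\begin{gather*}
T_i^{\pm}(z)=\exp\Bigl(\sum_{s>0}\sum_{j\in I}\frac{\widetilde{B}_{ji}(q^s)}{[s]_q}h_{j,\pm s}z^s\Bigr),\\
\Delta(T_i^{\pm}(z))=(1\otimes T_i^{\pm}(z))\times\Theta_i^{\pm}(z)\times(T_i^{\pm}(z)\otimes1).
\end{gather*}
If $\Bp_i(u)=\prod_k(1-a_{i,k}u)$, then $T_{\Bp}^{\pm}(z)=\prod_{i,k}T_i^{\pm}(a_{i,k}^{\mp1}z)$, and $\Theta_{\Bp}^{\pm}(z)$ is defined from it in the same way. A Theta series has one component in $U^-_{-\beta}\otimes U^+_{\beta}[z]$ for each $\beta\in\BQ_+$, equal to 1 for $\beta=0$; see \cite[Theorem 2.3]{Z2}.

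Conjugation by $T_i^{\pm}(z)$ on $U^-$, and by its inverse on $U^+$, sends $x_{i,m}$ to $x_{i,m}-zx_{i,m\pm1}$ and fixes the other generators. Specializing $z$ and rescaling, we obtain for each $a\in\BC$ an algebra endomorphism of $U^{\pm}$,
$$ \sigma_{i,a}:\quad x_{i,m}^{\pm}\mapsto x_{i,m+1}^{\pm}-ax_{i,m}^{\pm},\qquad x_{j,m}^{\pm}\mapsto x_{j,m}^{\pm}\quad(j\neq i), $$
with $\sigma_{i,0}=\sigma_i$. These endomorphisms commute. If $x$ is homogeneous of weight $\pm\beta$, then $\sigma_i(x)$ has degree $\deg x+n_i(\beta)$, and
\begin{equation} \label{equ: leading}
\sigma_{i,a}(x)=\sigma_i(x)+\textrm{elements of smaller degree}.
\end{equation}

For $a\neq0$, let $\Xi_i(a)\in\CU$ be obtained from $\Theta_i^+(a^{-1})^{-1}$ by multiplying the component of weight $\beta$ by $(-a)^{n_i(\beta)}$. Set $\Xi_i(0)=\widehat{R}_i'\widehat{R}_i''$. In both cases the tensor factors lie in $B$. For $a\neq0$, the next lemma is the key formula in the proof of \cite[Theorem 3.3]{Z2}.

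\begin{lem} \label{lem: key}
For $X=\BR^+$ and for $X=(\BR^-)^{-1}$ we have
\begin{align}
(\sigma_{i,a}\otimes\Id)(X)&=\Xi_i(a)\times(\Id\otimes\sigma_{i,a})(X), \label{equ: key 1}\\
(\Id\otimes\sigma_{i,a})(X^{-1})&=(\sigma_{i,a}\otimes\Id)(X^{-1})\times\Xi_i(a). \label{equ: key 2}
\end{align}
\end{lem}
\begin{proof}
The two identities are equivalent. By \eqref{equ: translation} we have $X=R_i\,t_i(X)$, and applying $\sigma_i\otimes\Id$ gives the case $a=0$. Let $T=T_i^+(u)$. From \eqref{equ: intertwine} we get $\Delta(T)X=X(T\otimes T)$, that is,
$$ (\Ad_T\otimes\Id)(X)=\Theta_i^+(u)^{-1}\times(\Id\otimes\Ad_T^{-1})(X). $$
In each weight, the three factors are polynomial in $u$. Put $u=a^{-1}$ and multiply the components of weight $\beta$ by $(-a)^{n_i(\beta)}$.
\end{proof}

\section{Product formulas for Theta series} \label{sec: Theta}

We first define the extra factor which occurs when $n_i(\theta)=2$. Let $V$ be the fundamental $U$-module whose highest weight vector $v$ satisfies
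$$ \phi_i^{\pm}(u)v=\frac{q_i-q_i^{-1}u}{1-u}\,v,\qquad \phi_j^{\pm}(u)v=v\quad(j\neq i). $$
Let $v^*$ be the linear form equal to 1 on $v$ and to 0 on the other weight spaces. Expand the finite products $t_i^{-1}(R_i'')=\sum_{\mu}y_{\mu}\otimes x_{\mu}$ and $R_i'=\sum_{\kappa}f_{\kappa}\otimes e_{\kappa}$ into monomials in the root vectors, and set
\begin{equation} \label{equ: D}
D_i(z)=\sum_{\mu,\kappa}\langle v^*,x_{\mu}f_{\kappa}v\rangle\,(q_i^2z)^{\deg y_{\mu}}\,y_{\mu}\otimes e_{\kappa}.
\end{equation}
If a summand is nonzero, then $x_{\mu}$ and $e_{\kappa}$ have a common weight $\beta$, the element $\varpi_i-\beta$ is a weight of $V$, and $n_i(\beta)=2\deg y_{\mu}$. So the sum is finite. It is a polynomial of constant term 1 and of degree at most $\frac12n_i(\varpi_i-w_0\varpi_i)$, where $w_0$ is the longest element of the Weyl group.

Let $\Gamma_i(z)$ be the unique power series of constant term 1 such that
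\begin{equation} \label{equ: Gamma}
\Gamma_i(z)=D_i(z)\,\Gamma_i(q_i^2z).
\end{equation}

\begin{lem} \label{lem: Gamma}
Assume $n_i(\theta)=2$. Then $\Gamma_i(z)=(\epsilon_i\otimes\epsilon_0)(\Theta_i^+(z))$, and the coefficients of $D_i(z)$ commute. If $D_i(z)=\prod_k(1+(1-q_i^2)\xi_kz)$ in a commutative extension of the algebra they generate, then
$$ \Gamma_i(z)=\prod_k\exp_{q_i^{-1}}(\xi_kz). $$
\end{lem}
\begin{proof}
We use the highest diagonal entry of the R-matrix, as in \cite{FR,FH}. For $s>0$ we have $(q-q^{-1})s\,h_{k,-s}v=\delta_{ki}(q_i^{2s}-1)v$. Hence \eqref{equ: R0} gives
$$ R^0(z)q^{-t_{\infty}}(1\otimes v)=A(z)K^{-1}\otimes v,\qquad A(z)=T_i^+(z)\,T_i^+(q_i^2z)^{-1}. $$
Here $K$ is a grouplike element adjoined to $U$, with $KxK^{-1}=q_i^{n_i(\wt\,x)}x$. By \eqref{equ: Gauss}, the $(v^*,v)$ entry of $(\tau_z\otimes\Id)(R)$ is $A(z)K^{-1}$. The same entry of the identity $(\Delta\otimes\Id)(R)=R_{13}R_{23}$ reads
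\begin{equation} \label{equ: Delta A}
\Delta(A(z))=(A(z)K^{-1}\otimes1)\times\langle v^*,\BR^-_{13}(z)\BR^+_{32}(z)v\rangle\times(K\otimes A(z)).
\end{equation}

We apply $\epsilon_i\otimes\epsilon_0$. Both maps send $T_i^+(z)$, hence $A(z)$, to 1. By \eqref{equ: translation},
$$ \BR^-=t_i^{-1}(\BR^-R_i')\times t_i^{-1}(R_i''),\qquad \BR^+=R_i'\times R_i''\,t_i(\BR^+). $$
A non-constant term of $t_i^{-1}(\BR^-R_i')$ has $d>0$ and $d\geq n_i(\beta)$, so $\nu_i=2d-n_i(\beta)$ is positive on its first tensor factor. On the first tensor factors of $t_i^{-1}(R_i'')$ we have $\nu_i=0$. Thus $(\epsilon_i\otimes\Id)(\BR^-)=t_i^{-1}(R_i'')$.

A non-constant term of $R_i''\,t_i(\BR^+)$ with $e=0$ has $n_i(\beta)=0$. Its first tensor factor kills $v$, because $x_{j,m}^-v=0$ for $j\neq i$. So after applying $\epsilon_0$ we may replace $\BR^+$ by $R_i'$ in \eqref{equ: Delta A}. Since $K^{-1}y_{\mu}K=q_i^{2\deg y_{\mu}}y_{\mu}$, we obtain
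$$ (\epsilon_i\otimes\epsilon_0)\Delta(A(z))=D_i(z). $$

The map $(\epsilon_i\otimes\epsilon_0)\Delta$ is an algebra homomorphism on $B$. Therefore the coefficients of $D_i(z)$ commute, and $(\epsilon_i\otimes\epsilon_0)(\Theta_i^+(z))=(\epsilon_i\otimes\epsilon_0)\Delta(T_i^+(z))$ solves \eqref{equ: Gamma}. By \eqref{equ: exp}, so does the stated product of $q$-exponentials.
\end{proof}

\begin{theorem} \label{thm: Theta}
Let $i\in I$ and $a\in\BC$.
\begin{itemize}
\item[(1)] In all cases, $\Xi_i(a)=\widehat{R}_i'\times(\Id\otimes\pr\circ\sigma_{i,a})\bigl(t_i^{-1}(R_i'')\bigr)$.
\item[(2)] If $n_i(\theta)=1$, then $\Xi_i(a)=\widehat{R}_i'$. Equivalently,
$$ \Theta_i^+(z)=\lprod_{n_i(\beta)=1}\exp_{q_{\beta}^{-1}}\bigl(c_{\beta}z\,\sigma_i(F_{\beta})\otimes E_{\beta}\bigr). $$
\item[(3)] If $n_i(\theta)=2$, then $\Xi_i(a)=\widehat{R}_i'\times\Gamma_i(a)^{-1}\times\widehat{R}_i''$. Equivalently,
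\begin{align*}
\Theta_i^+(z)={}&\lprod_{n_i(\beta)=2}\exp_{q_{\beta}^{-1}}\bigl(-c_{\beta}z^2\sigma_i(F_{\beta+\delta})\otimes E_{\beta+\delta}\bigr)\times\Gamma_i(z)\\
&\times\lprod_{n_i(\beta)>0}\exp_{q_{\beta}^{-1}}\bigl(-c_{\beta}(-z)^{n_i(\beta)}\sigma_i(F_{\beta})\otimes E_{\beta}\bigr).
\end{align*}
\end{itemize}
The products run over $\beta\in\Phi$, in the order opposite to that of $R_i$.
\end{theorem}
\begin{proof}
We drop the index $i$ and write $S=\sigma_{i,a}$ and $\Xi=\Xi_i(a)$. For a term of weight $\beta$ and bidegree $(d,e)$, put $n=n_i(\beta)$. Congruences are understood term by term.

\medskip
\noindent{\bf Step 1: reduction modulo a right ideal.} By \eqref{equ: key 2} and \eqref{equ: translation}, in $\CU_-$ we have
$$ (S\otimes\Id)(\BR^-)\times\Xi=(\Id\otimes S)\bigl(t^{-1}(\BR^-)\times t^{-1}(R')\times t^{-1}(R'')\bigr). $$
We reduce modulo the right ideal $U\otimes\mathfrak{r}$, using \eqref{equ: leading}.
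\begin{itemize}
\item The non-constant terms of $(S\otimes\Id)(\BR^-)$ have $e<0$, so this factor is congruent to 1.
\item The non-constant terms of $t^{-1}(\BR^-)$ have $e<-n$, so $(\Id\otimes S)t^{-1}(\BR^-)\equiv1$.
\item The terms of $t^{-1}(R')$ have $e=-n$, so $(\Id\otimes S)t^{-1}(R')\equiv(\Id\otimes\sigma)t^{-1}(R')=\widehat{R}'$.
\end{itemize}
Hence $\Xi\equiv\widehat{R}'\times(\Id\otimes S)t^{-1}(R'')$. The terms of $(\widehat{R}')^{-1}$ have $e=0$, so property (R) gives
$$ (\widehat{R}')^{-1}\Xi\equiv(\Id\otimes S)t^{-1}(R''). $$
The second tensor factors on the left lie in $B$. Applying $\Id\otimes\pr$ proves (1). If $n_i(\theta)=1$, then $R''=1$ and $\Xi=\widehat{R}'$. The formula for $\Theta^+(z)$ in (2) follows from the definition of $\Xi$ and \eqref{equ: exp}.

From now on let $n_i(\theta)=2$, so that $\nu_i=2d-n$ on the first tensor factor of a term. Set $G=(\widehat{R}')^{-1}\,\Xi\,(\widehat{R}'')^{-1}$. The terms of $t^{-1}(R'')$ and of $\widehat{R}''$ have $2d=n$. By (1), so do all terms of $G$.

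\medskip
\noindent{\bf Step 2: reduction modulo a left ideal.} We show that all terms of $G$ have $e=0$. Let $J=I\setminus\{i\}$ and $N=\BR^+(\BR_J^+)^{-1}\in\CU_+$. Since $N_J=1$, the non-constant terms of $N$ have $n>0$, and they have $d\leq0$. The element $\BR_J^+$ is fixed by $t$, by $S\otimes\Id$ and by $\Id\otimes S$. So \eqref{equ: key 1} and \eqref{equ: translation} give
$$ \Xi\times(\Id\otimes S)(N)=(S\otimes\Id)\bigl(R'\times R''\times t(N)\bigr). $$
We reduce modulo the left ideal $\mathfrak{l}_i\otimes U$, which contains every term with $2d<n$.
\begin{itemize}
\item We have $(\Id\otimes S)(N)\equiv1$, because $2d\leq0<n$ on non-constant terms.
\item The non-constant terms of $t(N)$ have $d\leq-n<0$, so $(S\otimes\Id)t(N)\equiv1$.
\item The terms of $R''$ have $2d=-n$, so $(S\otimes\Id)(R'')\equiv\widehat{R}''$.
\end{itemize}
Hence $\Xi\equiv(S\otimes\Id)(R')\times\widehat{R}''$, and property (L) gives
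$$ \Xi\,(\widehat{R}'')^{-1}\equiv(S\otimes\Id)(R'). $$
All terms on the right have $e=0$. A term on the left with $e\neq0$ therefore lies in $(\mathfrak{l}_i\cap B)\otimes U=0$. Left multiplication by $(\widehat{R}')^{-1}$ preserves the condition $e=0$, which proves the claim.

\medskip
\noindent{\bf Step 3: the middle factor.} The tensor factors of $G$ lie in $B$, and by Steps 1 and 2 it is fixed by the algebra homomorphism $\epsilon_i\otimes\epsilon_0$. This homomorphism sends $\widehat{R}'$ to 1, since the non-constant terms of $\widehat{R}'$ have $d=n>0$. It sends $\widehat{R}''$ to 1, since the non-constant terms of $\widehat{R}''$ have $e>0$. Thus $G=(\epsilon_i\otimes\epsilon_0)(\Xi)$.

The coefficient of $z^m$ in $D_i(z)$, and hence in $\Gamma_i(z)^{-1}$, consists of terms with $n=2m$. As $(-a)^{2m}a^{-m}=a^m$, Lemma \ref{lem: Gamma} gives $G=\Gamma_i(a)^{-1}$ for $a\neq0$. For $a=0$ both sides equal 1. Undoing the rescaling and inverting gives the formula for $\Theta^+(z)$.
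\end{proof}

\begin{rem}
The other Theta series follow from the $\Theta_i^+(z)$. Let $\omega$ be the anti-isomorphism $U_{q^{-1}}(\hat{\Glie})\to U_q(\hat{\Glie})$ of \cite[\S 1.3]{Be1}, which exchanges $E_j$ and $F_j$. It sends $x_{i,m}^{\pm}$ to $x_{i,-m}^{\mp}$ and $T_i^+(z)$ to $T_i^-(z)$, commutes with the braid group, and reverses the coproduct. So $\Theta_i^-(z)=(\omega\otimes\omega)(\Theta_i^+(z)_{21})$. For instance, if $n_i(\theta)=1$ then
$$ \Theta_i^-(z)=\rprod_{n_i(\beta)=1}\exp_{q_{\beta}}\bigl(-c_{\beta}z\,F_{\beta}\otimes\sigma_i^{-1}(E_{\beta})\bigr). $$
For $\mathfrak{sl}_3$ this is \cite[Theorem 1.1]{Mi}. General tuples are reached by the multiplicativity of \cite[\S 9]{Z1},
$$ \Theta_{\Bp\Bp'}^{\pm}(z)=(\Id\otimes\Ad_{T_{\Bp'}^{\pm}(z)}^{-1})(\Theta_{\Bp}^{\pm}(z))\times(\Ad_{T_{\Bp}^{\pm}(z)}\otimes\Id)(\Theta_{\Bp'}^{\pm}(z)). $$
In classical types $n_i(\theta)\leq2$ for all $i$, so every $\Theta_{\Bp}^{\pm}(z)$ is an explicit finite product.
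\end{rem}

\begin{example} \label{ex: adjoint}
Let $\Glie$ be of type other than A and C, and let $i$ be the node with $\varpi_i=\theta$. Then $q_i=q_{\theta}$, the only root with $n_i=2$ is $\theta$, and $D_i(z)$ has degree at most 2. The last root of $R_i$ is $\theta+\delta$, so
$$ t_i^{-1}(R_i'')=\exp_{q_i}(c_{\theta}\,Y\otimes X_{-1}),\qquad Y=K_0^{-1}E_0,\quad X_{-1}=F_0K_0. $$
Let $H$ be the coefficient of $z$ in $T_i^+(z)$. Then $\sigma_{i,a}(X_{-1})=X_1-aX_0+a^2X_{-1}$, where
$$ X_1=\sigma_i(X_{-1})=-E_{\theta+\delta},\qquad X_0=[H,F_0]K_0. $$
Set $Z=X_1X_{-1}-q_i^2X_{-1}X_1=[X_1,F_0]K_0$. Both $X_0$ and $Z$ lie in $B$, since $H$ and $X_1$ are polynomials in the $E_j$.

Comparing parts (1) and (3) of the theorem gives
\begin{align*}
\Gamma_i(a)^{-1}&=(\Id\otimes\epsilon_0\circ\pr)\exp_{q_i}\bigl(c_{\theta}Y\otimes(X_1-aX_0+a^2X_{-1})\bigr)\\
&=1-c_{\theta}a\,Y\otimes X_0+\frac{c_{\theta}^2a^2}{1+q_i^2}\,Y^2\otimes(X_0^2+Z)+\cdots.
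\end{align*}
These coefficients determine $D_i(z)$ through \eqref{equ: Gamma}:
$$ D_i(z)=1+(1-q_i^2)\bigl(c_{\theta}z\,Y\otimes X_0-c_{\theta}^2z^2\,Y^2\otimes Z\bigr). $$
We conclude that
\begin{gather*}
\Xi_i(a)=\widehat{R}_i'\times\exp_{q_i}(-a\xi_1)\exp_{q_i}(-a\xi_2)\times\exp_{q_i}(c_{\theta}Y\otimes X_1),\\
\xi_1+\xi_2=c_{\theta}\,Y\otimes X_0,\qquad \xi_1\xi_2=\frac{c_{\theta}^2}{q_i^2-1}\,Y^2\otimes Z.
\end{gather*}
\end{example}

\section{Conjugation formulas for the quantum affine algebra} \label{sec: conjugation}

We apply Lemma \ref{lem: key} one node at a time. Once a node has been treated, only weights supported on the remaining nodes matter. This is why the nodes with $n_i(\theta)\geq3$ cause no difficulty.

Set $J_s=\{s,\dots,r\}$, and let $\Phi_s$ be the set of $\beta\in\Phi$ supported on $J_s$ with $n_s(\beta)>0$. Every connected Dynkin diagram other than $E_8,F_4,G_2$ has a node of coefficient 1 in its highest root. These three diagrams are never proper subdiagrams of a connected one. We can therefore number the nodes so that, for each $s$, one of the following holds:
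\begin{itemize}
\item[(a)] $n_s(\beta)=1$ for all $\beta\in\Phi_s$;
\item[(b)] $\Glie$ is of type $E_8$, $F_4$ or $G_2$, $s=1$, and $\varpi_1=\theta$.
\end{itemize}
Define $\Omega_s(a)=\Xi_s(a)_{J_s}$. In case (b) it is the product of Example \ref{ex: adjoint}. In case (a) we have $(R_s'')_{J_s}=1$, so Theorem \ref{thm: Theta}(1) gives
\begin{equation} \label{equ: Omega}
\Omega_s(a)=\rprod_{\beta\in\Phi_s}\exp_{q_{\beta}}\bigl(c_{\beta}\,\sigma_s(F_{\beta})\otimes E_{\beta}\bigr),
\end{equation}
with the root vectors and the order of $R_s'$.

Fix complex numbers $a_{s,k}$ for $s\in I$ and $k\geq1$. For $k\geq0$, set $S_{s,k}=\sigma_{s,a_{s,1}}\cdots\sigma_{s,a_{s,k}}$. Expand $\prod_{l\leq k}(y-a_{s,l})^{-1}=\sum_nb_n^{\pm}y^n$ in $\BC((y^{\pm1}))$. On each of the algebras $U^+$ and $U^-$, define a homomorphism with values in Laurent series in $z$ by
$$ \RC_{s,k}^{\pm}:\quad x_{s,m}\mapsto\sum_nb_n^{\pm}z^{\pm(m+n)}x_{s,m+n},\qquad x_{j,m}\mapsto z^{\pm m}x_{j,m}\quad(j\neq s). $$
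It is well-defined, being composed of a power of $\sigma_s^{-1}$, a rescaling, the map $\tau_{z^{\pm1}}$, and conjugations by the T-series $T_s^{\pm}(a_{s,l}^{\mp1}z)$ with $a_{s,l}\neq0$ or by their inverses. By construction,
$$ \RC_{s,0}^{\pm}=\tau_{z^{\pm1}},\qquad \RC_{s,k}^{\pm}\circ\sigma_{s,a_{s,k}}=\RC_{s,k-1}^{\pm}. $$
For $k\geq1$ put
$$ L_{s,k}^{\pm}(z)=(\RC_{s,k}^{\pm}\otimes S_{s,k-1})(\Omega_s(a_{s,k})),\qquad M_{s,k}^{\pm}(z)=(S_{s,k-1}\otimes\RC_{s,k}^{\pm})(\Omega_s(a_{s,k})). $$
We order the pairs $(s,k)$ lexicographically. Infinite products are taken weight by weight in the $z$-adic topology, first over $k$ and then over $s$.

\begin{theorem} \label{thm: main}
Let $\Glie$ be of any type.
\begin{itemize}
\item[(1)] For every choice of the numbers $a_{s,k}$ we have
$$ \BR^+(z)=\rprod_{(s,k)}L_{s,k}^-(z),\qquad \BR^-(z)=\lprod_{(s,k)}M_{s,k}^-(z). $$
\item[(2)] Let $\Bp$ be a tuple of polynomials of constant term 1, and let $m_s=\deg\Bp_s$. Choose the $a_{s,k}$ so that $\Bp_s(u)=\prod_{k\leq m_s}(1-a_{s,k}u)$. Then, with finite products over the pairs $(s,k)$ such that $k\leq m_s$,
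\begin{align*}
(\Id\otimes\pi_{\Bp}^+)(\BR^+(z))&=\rprod(\Id\otimes\pi_{\Bp}^+)(L_{s,k}^-(z)),\\
(\Id\otimes\pi_{\Bp}^+)(\BR^-(z))^{-1}&=\rprod(\Id\otimes\pi_{\Bp}^+)(L_{s,k}^+(z)),\\
(\pi_{\Bp}^-\otimes\Id)(\BR^-(z))&=\lprod(\pi_{\Bp}^-\otimes\Id)(M_{s,k}^-(z)),\\
(\pi_{\Bp}^-\otimes\Id)(\BR^+(z))^{-1}&=\lprod(\pi_{\Bp}^-\otimes\Id)(M_{s,k}^+(z)).
\end{align*}
\end{itemize}
\end{theorem}
\begin{proof}
Let $(X,\varepsilon)$ be either $(\BR^+,-)$ or $((\BR^-)^{-1},+)$, so that $X\in\CU_{-\varepsilon}$.

\medskip
\noindent{\bf Step 1: recursion.} Fix $s$ and $k$. If $x$ is homogeneous of a given weight, then the $z$-adic valuation of $\RC_{s,k}^{\pm}(x)$ is at least $\pm\deg x$ plus a constant. So $\RC_{s,k}^{\varepsilon}$ can be applied to the first tensor factor of $\CU_{-\varepsilon}$, and $\RC_{s,k}^{-\varepsilon}$ to the second. This gives algebra homomorphisms to $\prod_{\beta}(U^-_{-\beta}\otimes U^+_{\beta})((z))$. Define the remainders
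$$ P_{s,k}=(\RC_{s,k}^{\varepsilon}\otimes S_{s,k})(X_{J_s}),\qquad Q_{s,k}=(S_{s,k}\otimes\RC_{s,k}^{-\varepsilon})(X_{J_s}^{-1}). $$
For $X=\BR^+$ we have $P_{1,0}=Q_{1,0}^{-1}=\BR^+(z)$. For $X=(\BR^-)^{-1}$ we have $P_{1,0}^{-1}=Q_{1,0}=\BR^-(z)$. Set $P_{r+1,0}=Q_{r+1,0}=1$.

Take the $J_s$-parts of \eqref{equ: key 1} and \eqref{equ: key 2}, with $i=s$ and $a=a_{s,k}$. Apply $\RC_{s,k}^{\varepsilon}\otimes S_{s,k-1}$ to the first and $S_{s,k-1}\otimes\RC_{s,k}^{-\varepsilon}$ to the second. The result is
\begin{equation} \label{equ: recursion}
P_{s,k-1}=L_{s,k}^{\varepsilon}(z)\times P_{s,k},\qquad Q_{s,k-1}=Q_{s,k}\times M_{s,k}^{-\varepsilon}(z).
\end{equation}
On weights with $n_s(\beta)=0$ we have $S_{s,k}=\Id$ and $\RC_{s,k}^{\pm}=\tau_{z^{\pm1}}$. So the components of $P_{s,k}$ of these weights add up to $P_{s+1,0}$, and similarly for $Q_{s,k}$.

\medskip
\noindent{\bf Step 2: convergence.} We have $b_n^-=0$ for $n>-k$. For $X=\BR^+$, the component of $P_{s,k}$ of weight $\beta$ is therefore a power series divisible by $z^{kn_s(\beta)}$. Hence $P_{s,k}$ tends to $P_{s+1,0}$. By \eqref{equ: recursion}, the partial products $L_{s,1}^-(z)\cdots L_{s,k}^-(z)=P_{s,0}P_{s,k}^{-1}$ converge to $P_{s,0}P_{s+1,0}^{-1}$. Multiplying over $s$ gives the first formula of (1). The same argument, applied to $Q_{s,k}$ for $X=(\BR^-)^{-1}$, gives the second.

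\medskip
\noindent{\bf Step 3: termination.} In the situation of (2), the elements $S_{s,m_s}(x_{s,m}^{\pm})$ are the coefficients of $\Bp_s(u)x_s^{\pm}(u)$. So $\pi_{\Bp}^{\pm}\circ S_{s,m_s}$ vanishes on all weights with $n_s(\beta)>0$. It follows that $P_{s,m_s}$ and $P_{s+1,0}$ have the same image under $\Id\otimes\pi_{\Bp}^+$. Likewise $Q_{s,m_s}$ and $Q_{s+1,0}$ have the same image under $\pi_{\Bp}^-\otimes\Id$. Iterating \eqref{equ: recursion} for the two choices of $X$ gives the four formulas.
\end{proof}

On a weight space with $n_s(\beta)=1$, the map $\sigma_{s,a}$ equals $\sigma_s-a$. So in case (a), formula \eqref{equ: Omega} shows that $L_{s,k}^-(z)$ is the innermost product of \eqref{equ: intro}.

\begin{example}
Let $\Glie$ not be of type $E_8,F_4,G_2$, and let $\varphi$ be a representation with $\varphi(x_{s,m}^+)=a_s^m\varphi(x_{s,0}^+)$ for some $a_s\in\BC^{\times}$. The vector representation of $U_q(\widehat{\mathfrak{sl}}_{r+1})$ in \cite[Example 3.9]{Z2} is of this form. Then one $q$-exponential for each positive root suffices:
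$$ (\Id\otimes\varphi)(\BR^+(z))=\rprod_{s=1}^r\ \rprod_{\beta\in\Phi_s}\exp_{q_{\beta}}\Bigl(c_{\beta}\sum_{m\geq0}(a_sz)^m\sigma_s^{-m}(F_{\beta})\otimes\varphi(E_{\beta})\Bigr). $$
For the vector representation, the components of simple root weight are those computed in that example.
\end{example}

\section{Finite dimensionality of the quotient algebras} \label{sec: quotient}

For a dominant coweight $\lambda$, let $U[\lambda]\subset U^+$ be the quantum Schubert cell algebra generated by the root vectors $E_{\gamma_k}$ of $R_{\lambda}$. We use two known properties: {\it $U[\lambda]$ is Noetherian, and its quotient by any prime ideal is a domain.} Indeed, the Levendorskii--Soibelman relations present it as an iterated Ore extension of CGL type, whose commutation scalars are powers of $q$; see \cite{Be2} and \cite[\S 2]{LY}. These scalars generate a torsion-free group, so all prime ideals are completely prime by Goodearl--Letzter \cite[Theorem 2.3]{GL}. Compare \cite[Theorem 6.5(b)]{GY}.

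\begin{theorem} \label{thm: finite}
For every tuple $\Bp$ of polynomials of constant term 1, the algebras $\BA_{\Bp}^{\pm}$ are finite-dimensional.
\end{theorem}
\begin{proof}
Choose $N>\max_i\deg\Bp_i$ and let $\lambda=N\sum_i\varpi_i^{\vee}$. The relation $\Bp_i(u)x_i^+(u)=0$ is a linear recursion whose extreme coefficients are nonzero. So $\BA_{\Bp}^+$ is generated by the images of the $x_{i,m}^+$ with $0\leq m<N$. Each such $x_{i,m}^+=\pm\ST_{m\varpi_i^{\vee}}^{-1}(E_i)$ is, up to sign, a root vector for some reduced expression of $\lambda$. Hence $\BA_{\Bp}^+$ is a quotient of $U[\lambda]$.

Let $\mathbb{D}$ be the quotient of $\BA_{\Bp}^+$ by a prime ideal; it is a domain. Fix $i\in I$. For $f=\sum_mf_my^m\in\BC[y^{\pm1}]$, let $x(f)\in\mathbb{D}$ be the image of $\sum_mf_mx_{i,m}^+$. Let $\mathfrak{a}$ be the largest ideal of $\BC[y^{\pm1}]$ on which $x$ vanishes. It is nonzero, since it contains $\Bp_i(y^{-1})$.

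Suppose that $\mathfrak{a}$ is proper. Then it is generated by $(y-a)f$ for some $a\in\BC^{\times}$ and some $f\notin\mathfrak{a}$. We have $x(gf)=g(a)x(f)$ for all $g$, and therefore $x(f)\neq0$. The quadratic Drinfeld relation, extended bilinearly, reads
$$ x(yf)x(g)-q_i^2x(f)x(yg)=q_i^2x(g)x(yf)-x(yg)x(f). $$
Taking $g=f$ gives $2a(1-q_i^2)x(f)^2=0$, which is impossible in a domain. So all $x_{i,m}^+$ vanish in $\mathbb{D}$.

The finitely many generators of $\BA_{\Bp}^+$ thus lie in every prime ideal. In a Noetherian ring, the intersection of the prime ideals is nilpotent. All sufficiently long monomials in the generators are therefore zero, and $\BA_{\Bp}^+$ is finite-dimensional. The proof for $\BA_{\Bp}^-$ is the same, using the root vectors $F_{\gamma_k}$ and the generators $x_{i,-m}^-$.
\end{proof}

\begin{cor} \label{cor: inverse}
For any two tuples $\Bp'$ and $\Bp$, the series $(\pi_{\Bp'}^-\otimes\pi_{\Bp}^+)(\BR^{\pm}(z))$ are the expansions at $z=0$ of rational functions $\mathsf{R}^{\pm}(z)$ with values in $\BA_{\Bp'}^-\otimes\BA_{\Bp}^+$. They satisfy $\mathsf{R}^-(z)\,\mathsf{R}^+(z^{-1})=1$.
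\end{cor}
\begin{proof}
The linear map $y^n\mapsto\pi_{\Bp'}^-(x_{s,n}^-)$ factors through a finite-dimensional quotient algebra of $\BC[y^{\pm1}]$. With values in that algebra, $(wy)^m\prod_{l\leq k}(wy-a_{s,l})^{-1}$ is a rational function of $w$. Its image for $w=z^{\pm1}$ has expansion $\pi_{\Bp'}^-\RC_{s,k}^{\pm}(x_{s,m}^-)$ at $z=0$.

By Theorem \ref{thm: finite}, only finitely many weights survive in $\BA_{\Bp'}^-\otimes\BA_{\Bp}^+$. So the images of $L_{s,k}^{\pm}(z)$ are the expansions of a single rational function evaluated at $z^{\pm1}$. Now compare the first two formulas of Theorem \ref{thm: main}(2).
\end{proof}

\begin{rem}
For modules over $U$, the inversion relation goes back to Hernandez \cite{H1}; see \cite[Proposition 3.7]{Z2}. Corollary \ref{cor: inverse} involves only $U^{\pm}$, so it also applies to two modules $V,W$ in the category $\mathcal{O}^{sh}$ of shifted quantum affine algebras \cite{H2}.

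Indeed, a matrix coefficient of $\BR^{\pm}(z)$ between weight vectors of $V\otimes W$ can be computed in a finite-dimensional $U^-$-quotient of $V$ and a finite-dimensional $U^+$-submodule of $W$, obtained by truncating the weights. The $h_{i,\pm1}$ act on both. Commutators with them propagate a linear relation among the $x_{i,m}^{\pm}$ to all its shifts, so these modules factor through some $\BA_{\Bp'}^-$ and $\BA_{\Bp}^+$. This proves the statement expected in \cite[Remark 3.8(3)]{Z2}.
\end{rem}

\end{document}
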